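\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}^3}
\newcommand{\SO}{SO^+(3,1)}

\begin{document}

\title{Two inequalities which detect hyperbolic structures\\ on closed 3--manifolds with solvable word problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Casson and Manning that hyperbolicity of a closed orientable $3$--manifold is decidable, given a solution to the word problem in its fundamental group. The algorithm tests two explicit inequalities at one point of each component of the representation variety. The proof uses no geometrization, no Mostow or local rigidity, and no fundamental polyhedra.
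\end{abstract}

\section{Introduction}

Throughout, $M$ is a closed, connected, orientable $3$--manifold, given by a triangulation. From the triangulation we read off a finite presentation of $G=\pi_1M$, with a nonempty generating set $S$. The word length of $g\in G$ is written $|g|$.

\begin{definition}
A \emph{hyperbolic structure} on $M$ is a homeomorphism from $M$ to a closed Riemannian manifold $N$ of constant curvature $-1$. To \emph{construct} one is to output $N$, as a convex hyperbolic polyhedron with face pairings, together with the homeomorphism.
\end{definition}

\begin{definition}
A \emph{solution to the word problem} is a procedure which tells whether or not a word in $S^{\pm1}$ is trivial in $G$. (A solution for another finite presentation of $G$ can be converted to this form by searching through Tietze transformations.)
\end{definition}

Our purpose is to simplify the proof of the main theorem of Manning's paper \cite{Man}, whose algorithm was proposed by Casson.

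\medskip\noindent
{\bf Theorem \ref{th:main}.} {\sl There is an algorithm which, from a triangulation of $M$ and a solution to the word problem in $\pi_1M$, determines whether or not $M$ has a hyperbolic structure.}
\medskip

The companion result of \cite{Man} follows with little extra work.

\medskip\noindent
{\bf Theorem \ref{th:structure}.} {\sl If $M$ has a hyperbolic structure, then one can be constructed algorithmically from the triangulation alone.}

\subsection{Context}

Manning's proof has three parts. First, rigidity and the decomposition of a polynomial ideal into primes give a finite list of candidate representations of $G$. Second, bad candidates are eliminated by four tests, one of which needs an explicit Margulis constant. Third, a good candidate is confirmed by building a polyhedron in the manner of Riley \cite{Ril}, verifying the hypotheses of Poincar\'e's polyhedron theorem, checking that the face pairings generate the image, and constructing an inverse homomorphism. Groves, Manning and Wilton \cite{GMW} adapt this scheme to finitely presented groups.

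Since Perelman's proof of geometrization it has been known that the word problem need not be part of the input; for algorithms see \cite{GMW,Kup,LTY}. Geometrization supplies a certificate for every non-hyperbolic manifold, and finding such a certificate is the hard half of the problem. We prove Manning's statement without it.

We keep Casson and Manning's plan of listing, rejecting and accepting candidates, and their reduction from manifolds to groups. But rejection and acceptance become one inequality each, with a proof of a paragraph or two. The same inequalities show that the discrete faithful representations form a closed and open set. Any list which meets every component of the representation variety will therefore do, and rigidity is not needed.

The ingredients have a history. Closedness is classically due to Chuckrow \cite{Chu} and J{\o}rgensen \cite{Jor}, and openness to Weil \cite{Weil}. Our rejection test is a crude form of J{\o}rgensen's inequality, proved by Zassenhaus's commutator argument \cite{Zas}. Our acceptance test is a form of Gromov's local-to-global principle for quasigeodesics \cite{Gro}. Kapovich, Leeb and Porti \cite{KLP} used such a principle to prove both openness and semidecidability of convex cocompactness; see \cite{KL,Kap} for this and for tests of indiscreteness. Components of a solution variety are exploited in \cite{LTY} through volume rigidity, and by Scull \cite{Scu} through Calabi--Weil rigidity. None of these results is assumed below. Our contribution is the linear form of the acceptance test, which reduces the passage from local to global to a three-term recurrence, and the way the pieces are put together.

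\subsection{Outline}

As in \cite{Man}, two results of $3$--manifold topology turn the problem into one about $G$. They play no other part.

\begin{theorem}[Gabai--Meyerhoff--N.~Thurston \cite{GMT}]\label{th:gmt}
A closed irreducible $3$--manifold which is homotopy equivalent to a closed hyperbolic $3$--manifold is homeomorphic to it.
\end{theorem}

\begin{theorem}[\cite{JT,Rub,Tho}]\label{th:irr}
There is an algorithm which determines whether or not $M$ is irreducible.
\end{theorem}

In detail, the normal surface algorithm of \cite{JT} finds finitely many disjoint spheres which cut $M$ into punctured irreducible manifolds. Then $M$ is irreducible exactly when each of these spheres bounds a ball, which is checked by $3$--sphere recognition \cite{Rub,Tho}.

Hyperbolic manifolds are irreducible, so \emph{until Section \ref{sec:main} we assume that $M$ is irreducible.} Let $R$ be the space of homomorphisms $G\to\mathrm{Isom}^+(\Hy)$, and let $D\subset R$ consist of those which are discrete and faithful.

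\begin{lemma}\label{lem:top}
Suppose $G$ is infinite. Then $G$ is torsion-free, and for each $\rho\in D$ the quotient $\Hy/\rho(G)$ is a closed hyperbolic manifold homeomorphic to $M$. Moreover, $M$ has a hyperbolic structure if and only if $D\neq\emptyset$.
\end{lemma}

\begin{proof}
By the sphere theorem $\pi_2M=0$. The universal cover of $M$ is noncompact, hence contractible by the Hurewicz and Whitehead theorems. So $M$ is a finite-dimensional $K(G,1)$, and $G$ is torsion-free. For $\rho\in D$ the point stabilizers in $\Hy$ are finite, hence trivial. Thus $N=\Hy/\rho(G)$ is a manifold and another $K(G,1)$. It is closed because $H_3(N)\cong H_3(M)\neq0$, and Theorem \ref{th:gmt} applies. Conversely, the holonomy of a hyperbolic structure on $M$ lies in $D$.
\end{proof}

Section \ref{sec:alg} picks a point in each component of $R$. Section \ref{sec:no} describes $D$ as an intersection of explicit closed sets, and Section \ref{sec:yes} describes it as a union of explicit open sets. Section \ref{sec:main} deduces the theorems.

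\section{The hyperboloid and a little real algebraic geometry}\label{sec:alg}

\subsection{Computations in the hyperboloid model}

Give $\R^4$ coordinates $x_0,\dots,x_3$, let $J=\mathrm{diag}(-1,1,1,1)$, and put
\[
C=\{x: x^TJx<0,\ x_0>0\},\qquad \Hy=\{x\in C: x^TJx=-1\}.
\]
The cone $C$ is open, and is closed under sums and positive multiples. Our basepoint is $o=(1,0,0,0)$, so that $x_0=\cosh d(o,x)$ for $x\in\Hy$. Each point of the geodesic segment from $u$ to $v$ has the form $\alpha u+\beta v$ with $\alpha,\beta\ge0$. The group $\mathrm{Isom}^+(\Hy)$ is
\[
\SO=\{A: A^TJA=J,\ \det A=1,\ A_{00}\ge1\},
\]
and it preserves $C$. We use the submultiplicative norm $\|A\|=(\sum A_{ij}^2)^{1/2}$, for which $\|I\|=2$. For $A\in\SO$ we have $A^{-1}=JA^TJ$, and so $\|A^{-1}\|=\|A\|\ge1$.

\subsection{Choosing the candidates}

We need one standard fact of computer algebra, which is provided by cylindrical algebraic decomposition.

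\begin{theorem}[Collins \cite{Col}; see also \cite{BPR}]\label{th:cad}
Let $X\subset\R^m$ be given by finitely many polynomial equations and inequalities with real algebraic coefficients. One can compute a finite set of points of $X$, with real algebraic coordinates, which meets every connected component of $X$. One can also compute the sign of any such polynomial at these points. In particular, one can tell whether or not $X$ is empty.
\end{theorem}

The matrices $\rho(s)$, $s\in S$, identify $R$ with a subset of $\R^{16|S|}$. It is cut out by the conditions defining $\SO$ and by the relators of $G$. So we can compute a finite set $F\subset R$ of \emph{candidates} which meets every component of $R$.

\section{An inequality for rejecting representations}\label{sec:no}

For $\rho\in R$ put $c(\rho)=\sum_{s\in S}\|\rho(s)\|^2\ge1$, and consider the inequality
\begin{equation}\label{eq:gap}
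18\,c(\rho)\,\|\rho(g)-I\|\ \ge\ 1 .
\end{equation}
We say that $\rho$ is \emph{rejected at stage $n$} if \eqref{eq:gap} fails for some $g\ne1$ with $|g|\le n$.

\begin{theorem}\label{th:no}
Suppose $G$ is infinite. Then $\rho\in D$ if and only if \eqref{eq:gap} holds for every $g\neq1$. In particular, $D$ is closed in $R$.
\end{theorem}

\begin{proof}
If \eqref{eq:gap} holds for every $g\ne1$, then $\rho$ is injective and $I$ is isolated in its image, so $\rho\in D$.

Conversely let $\rho\in D$, and write $c=c(\rho)$. By discreteness some $A\ne I$ in $\rho(G)$ minimizes $\epsilon=\|A-I\|$. Suppose that $18c\epsilon<1$. Take $s\in S$ and let $B=\rho(s)A\rho(s)^{-1}$. Then $\|B-I\|\le c\epsilon$. Since $\epsilon\le c\epsilon<1$, the matrices $A$ and $B$ and their inverses have norm at most $3$. From
\[
ABA^{-1}B^{-1}-I=\bigl((A-I)(B-I)-(B-I)(A-I)\bigr)A^{-1}B^{-1}
\]
we get $\|ABA^{-1}B^{-1}-I\|\le18c\epsilon^2<\epsilon$. By minimality, $A$ and $B$ commute.

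By Lemma \ref{lem:top}, $\Hy/\rho(G)$ is a closed manifold. So $A$ and $B$ are loxodromic, and since they commute they have the same axis $\ell$. But the axis of $B$ is $\rho(s)\ell$. Thus every generator preserves $\ell$, and the distance to $\ell$ descends to an unbounded continuous function on the compact space $\Hy/\rho(G)$. This is a contradiction.
\end{proof}

\section{An inequality for accepting representations}\label{sec:yes}

For $n\geq1$ let
\[
T_n=\{(g,h)\in G\times G:\ |g|=|h|=n,\ |g^{-1}h|=2n\}.
\]
These are the endpoints of the geodesics of length $2n$ in the Cayley graph which have midpoint $1$. So $G$ is finite if and only if some $T_n$ is empty. We write $go$ for $\rho(g)o$, and say that $\rho$ is \emph{accepted at stage $n$} if $T_n\ne\emptyset$ and
\begin{equation}\label{eq:cone}
go+ho-3o\in C\qquad\text{for all }(g,h)\in T_n .
\end{equation}
For each $n$ this is an open condition on $\rho$.

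\begin{lemma}\label{lem:finite}
If $G$ is finite, then no representation is ever accepted.
\end{lemma}

\begin{proof}
The linear map $Q=\sum_{\gamma\in G}\rho(\gamma)$ sends $C$ into $C$, and sends $go+ho-3o$ to $-Qo\notin C$.
\end{proof}

\begin{theorem}\label{th:yes}
Suppose $G$ is infinite. Then $\rho\in D$ if and only if $\rho$ is accepted at some stage. In particular, $D$ is open in $R$.
\end{theorem}

\begin{proof}
Suppose $\rho$ is accepted at stage $n$. Given $\gamma\in G$, let $k=\lfloor|\gamma|/n\rfloor$, and let $\gamma_0,\dots,\gamma_k$ be the prefixes of lengths $0,n,\dots,kn$ of a shortest word for $\gamma$. For $0<i<k$ the pair $(\gamma_i^{-1}\gamma_{i-1},\gamma_i^{-1}\gamma_{i+1})$ lies in $T_n$. Applying $\rho(\gamma_i)$ to \eqref{eq:cone} gives $\gamma_{i-1}o+\gamma_{i+1}o-3\gamma_io\in C$. The zeroth coordinates $t_i=\cosh d(o,\gamma_io)$ therefore satisfy
\[
t_{i+1}>3t_i-t_{i-1}.
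\]
As $t_1\ge t_0=1$, induction gives $t_{i+1}>2t_i$ for $0<i<k$, and so $t_k\ge2^{k-1}$. Since $|\gamma_k^{-1}\gamma|\le n$, it follows that
\begin{equation}\label{eq:growth}
d(o,\gamma o)\ \ge\ \bigl(\lfloor|\gamma|/n\rfloor-1\bigr)\log2-\max_{|g|\le n}d(o,go).
\end{equation}
The right side tends to infinity with $|\gamma|$, so $\rho$ has discrete image and finite kernel. By Lemma \ref{lem:top}, $G$ is torsion-free, so $\rho\in D$.

Conversely let $\rho\in D$. The action on $\Hy$ is proper, and it is cocompact by Lemma \ref{lem:top}. We use two textbook facts \cite[I.8.19 and III.H.1.7]{BH}. The orbit map of such an action is a quasi-isometry (\v Svarc--Milnor). A quasigeodesic in $\Hy$ stays within a distance of the segment joining its ends which depends only on the quasigeodesic constants (Morse). Hence there is $K$ such that, for all $n$ and all $(g,h)\in T_n$, the segment from $go$ to $ho$ meets the closed $K$--ball about $o$.

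This ball is a compact subset of the open cone $C$. So there is $\lambda>0$ such that $\lambda p-3o\in C$ for every $p$ in the ball. By properness we may choose $n$ so that $(go)_0>\lambda\cosh K$ whenever $|g|=n$. Now let $(g,h)\in T_n$, and take a point $p=\alpha\,go+\beta\,ho$ of the ball with $\alpha,\beta\ge0$. Since $\alpha(go)_0+\beta(ho)_0=p_0\le\cosh K$, we have $\lambda\alpha<1$ and $\lambda\beta<1$. Therefore
\[
go+ho-3o=(1-\lambda\alpha)\,go+(1-\lambda\beta)\,ho+(\lambda p-3o)\in C,
\]
and $\rho$ is accepted at stage $n$.
\end{proof}

\section{Main theorems}\label{sec:main}

\begin{theorem}\label{th:main}
There is an algorithm which, from a triangulation of $M$ and a solution to the word problem in $\pi_1M$, determines whether or not $M$ has a hyperbolic structure.
\end{theorem}

\begin{proof}
If $M$ is reducible (Theorem \ref{th:irr}), answer no. Otherwise compute the set $F$ of candidates, and for $n=1,2,\dots$ do the following.
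\begin{enumerate}
\item If some candidate is accepted at stage $n$, answer yes.
\item If $T_n$ is empty, or every candidate is rejected at stage $n$, answer no.
\end{enumerate}
Each stage is a finite computation. The solution to the word problem lets us list the elements of length at most $2n$ with their lengths, and hence find $T_n$. Condition \eqref{eq:cone} and the square of \eqref{eq:gap} are sign conditions on integer polynomials in the coordinates of $\rho$.

If $G$ is finite, then $M$ is not hyperbolic. By Lemma \ref{lem:finite} the algorithm never answers yes. Some $T_n$ is empty, so it answers no.

If $G$ is infinite, then $D$ is closed and open by Theorems \ref{th:no} and \ref{th:yes}, so it is a union of components of $R$. By Lemma \ref{lem:top}, $M$ is therefore hyperbolic if and only if some candidate lies in $D$. By the same two theorems, a candidate in $D$ is accepted at some stage and never rejected, while a candidate outside $D$ is never accepted and is rejected at all large stages. As $F$ is finite, the algorithm stops with the correct answer.
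\end{proof}

A polyhedron appears only now, because it is the required output.

\begin{theorem}\label{th:structure}
If $M$ has a hyperbolic structure, then one can be constructed algorithmically from the triangulation alone.
\end{theorem}

\begin{proof}
Since $R$ contains a faithful representation, a word $w$ is trivial in $G$ exactly when $\{\rho\in R:\|\rho(w)-I\|^2>0\}$ is empty. So Theorem \ref{th:cad} solves the word problem. The algorithm above then finds $\rho\in D$ with algebraic entries, and a stage $n$ at which it is accepted. Let
\[
P_m=\{x\in\Hy: d(x,o)\le d(x,go)\text{ whenever }|g|\le m\}.
\]
This set is cut out of $\Hy$ by linear inequalities with algebraic coefficients. For large $m$ it is the Dirichlet polyhedron of the cocompact group $\rho(G)$, which is compact. So a search using Theorem \ref{th:cad} finds integers $m$ and $b$ such that $x_0\le b$ on $P_m$. Write $b=\cosh r$ with $r\ge0$. From \eqref{eq:growth} compute $m'\ge m$ such that $d(o,\gamma o)>2r$ whenever $|\gamma|>m'$. Such elements $\gamma$ impose no condition on points of $P_m$, so $P_{m'}$ is the Dirichlet polyhedron.

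Its faces are found by linear algebra, and $\rho(g)^{-1}$ carries the face belonging to $g$ to the face belonging to $g^{-1}$. This describes $N=\Hy/\rho(G)$, which we triangulate by subdividing barycentrically twice. By Lemma \ref{lem:top}, $N$ is homeomorphic to $M$. Triangulations of homeomorphic closed $3$--manifolds are related by a finite sequence of bistellar moves and a simplicial isomorphism \cite{Moi,Pac}. An exhaustive search finds such a sequence, and with it a homeomorphism $M\to N$.
\end{proof}

\end{document}
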